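\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\HH{\mathbf{H}}
\def\calP{\mathcal{P}}
\def\calH{\mathcal{H}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{Counting star-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular languages are usually enumerated by the number of states of
their minimal automaton. We consider this enumeration problem for
star-free languages. We show that the number of star-free languages
over $k$ letters with at most $n$ states is
$n!^{k-1}\,2^{(\sqrt k+\O(\log k))n}$ for large $n$. We also show that,
for every $k\ge2$, they form an exponentially small fraction of the
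regular languages.

Both results extend to the languages whose syntactic monoid has all its
subgroups in a given proper variety of finite groups. The leading term
$\sqrt k$ then becomes $k^{1-1/m}$, where $S_m$ is the smallest
symmetric group outside the variety. For solvable groups, for example,
it is $k^{4/5}$.
\end{abstract}

\section{Introduction}

The enumeration of finite automata goes back to the 1950s. Korshunov
\cite{Kor} found the asymptotic number of accessible automata with $n$
states over $k\ge2$ letters (see also \cite{BN}). Domaratzki, Kisman and
Shallit \cite{DKS} studied the number of languages that they accept, and
Bassino, David and Sportiello \cite{BDS} determined it asymptotically by
computing the proportion of minimal automata. It is
$n!^{k-1}\,b^{n+o(n)}$, with a base $b$ that is equivalent to $2e^k$ as
$k$ grows. Surveys of the subject can be found in \cite{Dom,Nic}.

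Among subclasses, the finite languages have received the most attention
\cite{DKS,Lis}. Their number was determined up to a constant factor, for
two letters, by Elvey Price, Fang and Wallner \cite{EFW}. Ghosh Dastidar
and Wallner \cite{GW} counted the underlying acyclic graphs for every
$k$. Their result shows that the base $b$ is at most $2ek$ for finite
languages.

The \textit{star-free} languages lie between these two classes. They are
the languages whose syntactic monoid has only trivial subgroups
\cite{Sch}. Equivalently, they are definable in first-order logic, or
their minimal automaton is counter-free \cite{MP}. As far as we know,
the only available estimates of their base $b$ were those given by the
two inclusions, one linear and the other exponential in $k$. The
difficulty is that counter-freeness constrains the action of all words
simultaneously. The constraint on a single letter is weak: by Cayley's
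formula, a random map on $n$ points has no cycle of length at least $2$
with probability about $e/n$.

In this paper we close this gap, up to a factor polynomial in $k$: the
base for star-free languages is $2^{\sqrt k+\O(\log k)}$
(Section~\ref{sec: count}). More generally, we count the languages whose
syntactic monoid has all its subgroups in a proper variety $\HH$ of
finite groups. The leading term of the exponent is $k^{1-1/m}$, where
$m$ is the least integer such that $S_m\notin\HH$. It is $k^{2/3}$ for
abelian or nilpotent groups. It is $k^{4/5}$ for solvable groups, which
correspond to first-order logic with modular quantifiers \cite{STT}.

The upper bound rests on a structure theorem (Section~\ref{sec: tame}).
Consider an automaton in which no $m$ states can be permuted in all
possible ways. With superexponentially rare exceptions, one can delete a
few of its states so that every large strongly connected component has
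spectral radius at most about $k^{1-1/m}$. The proof uses the hypergraph
container method of Balogh, Morris and Samotij \cite{BMS} and of Saxton
and Thomason \cite{ST}.

The estimate of the base is informative for large alphabets. We
complement it with a result that holds for each $k\ge2$: all these
classes are exponentially negligible among the regular languages
(Section~\ref{sec: negligible}). We do not determine the exact base for
a fixed $k$, see Remark~\ref{rk: open}.

Section~\ref{sec: prelim} contains the notation and a few standard
facts.

\section{Preliminaries}\label{sec: prelim}

We fix an alphabet $A$ with $k\ge2$ letters and write
$[n]=\{1,\ldots,n\}$. An event depending on $n$ is \textit{exponentially
negligible} if its probability is $\O(e^{-cn})$ for some $c>0$.

\subsection{Graphs and automata}

A \textit{graph} consists of a finite set $V$ of vertices and a set of
edges $(x,a,y)\in V\times A\times V$, with source $x$, label $a$ and
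target $y$. Paths are directed and may repeat vertices. Distances are
measured without regard to orientation. \textit{Component} always means
strongly connected component.

A \textit{structure} of size $n$ is a graph on $[n]$ with exactly one
edge for each source and each label. There are $n^{kn}$ structures, and
a \textit{random structure} is drawn uniformly among them. An
\textit{automaton} is a structure with an initial state and a set of
final states. The \textit{complexity} of a regular language is the size
of its minimal automaton.

The \textit{spectral radius} of a graph is that of its adjacency matrix
$M$, in which parallel edges are counted. It is the maximum of the
spectral radii of the components. It is at most $\lambda$ if, for some
$\ell\ge1$, each vertex is the source of at most $\lambda^\ell$ paths of
length $\ell$.

\begin{fact}\label{fact: potential}
If a graph has spectral radius less than $\mu$, there is a positive
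function $g$ on its vertices such that $\sum_{(x,a,y)}g(y)\le\mu g(x)$
for every $x$, the sum being over the edges with source $x$.
\end{fact}

\begin{proof}
Take $g=\sum_{j\ge0}\mu^{-j}M^j\mathbf 1$.
\end{proof}

\subsection{Groups in automata}

A \textit{variety} of finite groups is a non-empty class $\HH$ closed
under subgroups, quotients and finite direct products. An
\textit{$\HH$-language} is a regular language whose syntactic monoid has
all its subgroups in $\HH$. The star-free languages correspond to the
trivial variety. We assume that $\HH$ is \textit{proper}, that is, it
does not contain all finite groups. We let $m\ge2$ be the least integer
such that the symmetric group $S_m$ is not in $\HH$.

We use two classical properties \cite{Eil}. First, the syntactic monoid
is the transition monoid of the minimal automaton, and it is a quotient
of the transition monoid of any automaton for the language. Second, each
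subgroup of a quotient of a finite monoid is the image of a subgroup of
that monoid.

A graph \textit{realizes $S_m$} if it has distinct vertices
$x_1,\ldots,x_m$ with the following property: for every $\pi\in S_m$,
there is a word that labels a path from $x_i$ to $x_{\pi(i)}$ for each
$i$. Otherwise, the graph is \textit{$S_m$-free}. Subgraphs of an
$S_m$-free graph are $S_m$-free.

\begin{fact}\label{fact: free}
The minimal automaton of an $\HH$-language is $S_m$-free.
\end{fact}

\begin{proof}
Otherwise, the elements of its transition monoid that permute the $x_i$
form a submonoid mapping onto $S_m$. Some subgroup then maps onto $S_m$,
so $S_m\in\HH$.
\end{proof}

\section{The structure of $S_m$-free automata}\label{sec: tame}

We say that a graph is \textit{$(\lambda,d)$-tame} if one can delete at
most $d$ vertices so that each component of the remaining graph has at
most $d$ vertices or has spectral radius at most $\lambda$.

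\begin{theorem}\label{thm: tame}
Let $k,m\ge2$, $\lambda>k^{1-1/m}$, $0<\epsilon<1$ and $C>0$. For large
$n$, the probability that a random structure of size $n$ has an induced
subgraph that is $S_m$-free and not $(\lambda,\epsilon n)$-tame is at
most $e^{-Cn}$.
\end{theorem}

To prove this theorem, we locate an expander in a subgraph that is not
tame, and erase a few of its edges. We then show that there are very few
ways of choosing new targets for these edges without realizing $S_m$.

We may assume that $\lambda\le k$. Let $\gamma=1/(10m)$, and fix $c>0$
such that $24(C+1)c\le\epsilon$ and $2cm\ln k\le\gamma$. Put
\begin{gather*}
\eta=c\ln\frac{\lambda}{k^{1-1/m}},\qquad
t=\Big\lceil\frac{m+3}{\eta}\Big\rceil,\qquad
\theta=\frac{\epsilon^2}8,\qquad K=\frac8{\theta^3},\\
\alpha=\frac1{12(2t+3)K^2},\quad
\Delta=\Big\lceil\frac{6k}\epsilon\Big\rceil,\quad
\phi=\frac{\epsilon}{6(1+\log_2(1/\epsilon))},\quad
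R=\Big\lceil\frac2\phi\Big\rceil .
\end{gather*}
Note that $0<\eta\le\frac14$. Let $\delta$ be the minimum of
$\epsilon^2/4$, $\phi\alpha/2$ and $\epsilon(2\Delta)^{-2R-2}$, and
choose $\xi>0$ such that
\begin{equation}\label{eq: xi}
2^{k+2}(2\xi/\delta)^{\delta/2}\le e^{-C-2}.
\end{equation}
One more constant, an integer $r$, will be chosen in
Section~\ref{sec: frame}. In this section, $n$ is large and the
asymptotic notation depends only on these constants. We write
$\ell=\lfloor c\ln n\rfloor$ and $\Lambda=\lfloor\lambda^\ell\rfloor$.

Let $B$ be a graph on a set $Z\subseteq[n]$ and let
$D\subseteq Z\times A\times Z$. A \textit{$D$-link} is a path made of at
most $r$ edges of $B$, then one edge of $D$, then at most $r$ edges of
$B$. A \textit{frame} is a pair $(B,E)$, where
$E\subseteq Z\times A\times Z$ and $|E|\le n^2$, such that:
\begin{itemize}
\item[(F1)] the in-degrees and out-degrees of $B$ are at most $\Delta$;
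\item[(F2)] $B$ contains a set $\calP$ of at least $\theta n\Lambda$
paths of length $\ell$, no two of which share both their source and
their target, and each vertex is the source of at most $\Lambda$ of them
and the target of at most $\Lambda$ of them;
\item[(F3)] if $D\subseteq E$ and $|D|>\xi n^2$, there is a $D$-link
from $u$ to $v$ for all but at most $3\alpha n^2$ pairs $(u,v)\in Z^2$.
\end{itemize}

Theorem~\ref{thm: tame} is a consequence of the next two propositions.

\begin{proposition}\label{prop: frame}
With probability at least $1-e^{-(C+1)n}$, the following holds for every
induced subgraph $G$ of a random structure that is not
$(\lambda,\epsilon n)$-tame. There are an induced subgraph $G[Z]$ of $G$
and a set $I$ of $\lfloor\delta n\rfloor$ edges of $G[Z]$ such that
$(B,E)$ is a frame, where $B$ is $G[Z]$ without the edges of $I$, and
$$E=\{(x,a,y') \mid (x,a,y)\in I \text{ for some } y,\text{ and }
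y'\text{ is the target of an edge of }I\}.$$
\end{proposition}

\begin{proposition}\label{prop: containers}
For every frame $(B,E)$, there is a family of $e^{o(n)}$ subsets of $E$,
each of size at most $\xi n^2$, such that every $I\subseteq E$ for which
$B\cup I$ is $S_m$-free is contained in one of them.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: tame}]
We count the structures that have an $S_m$-free induced subgraph $G[Z]$
and a set $I$ as in Proposition~\ref{prop: frame}. Let
$d=\lfloor\delta n\rfloor$. There are at most $2^{kn}$ choices for the
sources and labels of the edges of $I$, then $n^{kn-d}$ choices for the
other edges, and at most $4^n$ choices for $Z$ and the set of targets of
$I$. These data determine the frame $(B,E)$.

The set $I$ lies in one of the sets $D$ given by
Proposition~\ref{prop: containers}. It contains one edge for each of $d$
prescribed sources and labels. By the inequality of arithmetic and
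geometric means, this leaves at most $(|D|/d)^d\le(2\xi n/\delta)^d$
choices. By (\ref{eq: xi}), the total is at most
$n^{kn}e^{-(C+2)n+o(n)}$, and the theorem follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: frame}}\label{sec: frame}

A \textit{bigon} is the union of two distinct paths of length $\ell$
with the same source and the same target. It has at most $2\ell$
vertices.

\begin{fact}\label{fact: bigons}
With probability at least $1-e^{-(C+1)n}$, some set of at most
$\epsilon n/6$ vertices meets all the bigons of a random structure.
\end{fact}

\begin{proof}
If there is no such set, there are $h=\lceil\epsilon n/(12\ell)\rceil$
vertex-disjoint bigons. Fix their sources and the two distinct words
labeling each of them. Reveal the corresponding paths, one bigon after
the other, and give up if a vertex of an earlier bigon is met. To form a
bigon, one of the at most $2\ell$ new edges must hit one of the at most
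$2\ell$ vertices already seen in it. The probability to be bounded is
therefore at most
$$\binom nh\Big(\frac{4\ell^2k^{2\ell}}n\Big)^h\le
\Big(\frac{4e\ell^2k^{2\ell}}h\Big)^h\le n^{-h/2}\le
e^{-\epsilon n/(24c)}\le e^{-(C+1)n}.$$
\end{proof}

Assume that such a set exists and let $G$ be an induced subgraph that is
not $(\lambda,\epsilon n)$-tame. We apply a directed version of the
usual decomposition into expanders (see for instance \cite{KVV}).

\begin{fact}\label{fact: expander}
There is a set $Z$ of more than $\epsilon n$ vertices of $G$ such that:
\begin{itemize}
\item[(1)] $G[Z]$ has no bigon, and its in-degrees and out-degrees are
at most $\Delta$;
\item[(2)] each $S\subseteq Z$ with $|S|\le|Z|/2$ has at least $\phi|S|$
out-neighbors and at least $\phi|S|$ in-neighbors in $Z\setminus S$;
\item[(3)] the spectral radius of $G[Z]$ remains greater than $\lambda$
after the deletion of any set of at most $\epsilon^2n/2$ vertices.
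\end{itemize}
\end{fact}

\begin{proof}
Delete the vertices given by Fact~\ref{fact: bigons}, and the at most
$\epsilon n/6$ vertices of in-degree greater than $\Delta$. We partition
the other vertices of $G$, starting with a single part. As long as a
part $Z$ of size greater than $\epsilon n$ contains a set $S$ violating
(2), delete the offending neighborhood, which has fewer than $\phi|S|$
vertices, and replace $Z$ by $S$ and by what remains of $Z\setminus S$.
At all times, each component of the remaining graph lies in one part.

A vertex belongs to at most $1+\log_2(1/\epsilon)$ of the successive
sets $S$, since the size of its part is at least halved each time. So
this process deletes at most $\epsilon n/6$ vertices, and at most
$\epsilon n/2$ have been deleted in all. There are fewer than
$1/\epsilon$ final parts of size greater than $\epsilon n$. If none of
them satisfied (3), then $G$ would be $(\lambda,\epsilon n)$-tame.
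\end{proof}

By (2), $G[Z]$ has more than $\epsilon n$ edges. By (1), each edge is at
distance less than $2R$ from at most $(2\Delta)^{2R+2}$ edges. We can
thus choose greedily a set $I$ of $\lfloor\delta n\rfloor$ edges at
pairwise distance at least $2R$ in $G[Z]$. Let $X$ and $Y$ be the sets
of their sources and targets, and define $B$ and $E$ as in the
proposition. Then (F1) holds. Moreover $E$ has exactly one edge from $x$
to $y$ for each $(x,y)\in X\times Y$, so $|E|\le n^2$.

To verify (F2), let $\calP$ be a maximal set of paths of length $\ell$
in $B$ such that each vertex is the source of at most $\Lambda$ of them
and the target of at most $\Lambda$ of them. At most $2|\calP|/\Lambda$
vertices reach one of these two bounds. Delete them from $G[Z]$,
together with $X$. By maximality, every remaining path of length $\ell$
is in $\calP$, so the spectral radius is now at most $\lambda$. By (3),
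$2|\calP|/\Lambda+\delta n>\epsilon^2n/2$, and hence
$|\calP|\ge\theta n\Lambda$. Since there is no bigon, (F2) holds.

The next fact determines $r$.

\begin{fact}\label{fact: reach}
There is a constant $r$ with the following property. If $Y'\subseteq Y$
and $|Y'|\ge\xi n/4$, then all but at most $\alpha n$ vertices of $Z$
can be reached from $Y'$ by a path of length at most $r$ in $B$. The
same holds for subsets of $X$, with the direction of the paths reversed.
\end{fact}

\begin{proof}
Let $U_j$ be the set of vertices reached from $Y'$ in at most $j$ steps
in $B$. Consider an edge of $I$ that leaves $U_j$. Its target is not in
$Y'$, so a shortest path in $B$ from $Y'$ to its source starts at
another edge of $I$, and has length at least $2R$. The last $R$ vertices
of this path lie in $U_j$, and distinct edges of $I$ yield disjoint sets
of $R$ vertices. Therefore at most $|U_j|/R\le\phi|U_j|/2$ edges of $I$
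leave $U_j$. By (2), $|U_{j+1}|\ge(1+\phi/2)|U_j|$ as long as
$|U_j|\le|Z|/2$.

Suppose now that $|U_j|>|Z|/2$ and $|Z\setminus U_j|>\alpha n$. By (2),
at least $\phi\alpha n-|I|\ge\phi\alpha n/2$ edges of $B$ enter
$Z\setminus U_j$, so $|U_{j+1}|\ge|U_j|+\phi\alpha n/(2\Delta)$. Both
phases last a bounded number of steps. The argument for $X$ is
symmetric.
\end{proof}

Finally, let $D\subseteq E$ with $|D|>\xi n^2$. The set $X_1$ of
vertices with at least $\xi n/2$ out-neighbors in $D$ has size at least
$\xi n/2$. Say that $x\in X_1$ \textit{serves} $v$ if $v$ is reached
from $x$ by an edge of $D$ followed by at most $r$ edges of $B$. By
Fact~\ref{fact: reach}, each $x\in X_1$ serves all but at most
$\alpha n$ vertices of $Z$. So all but at most $2\alpha n$ vertices $v$
are served by at least half of $X_1$. For such a $v$,
Fact~\ref{fact: reach} applies to the set of vertices serving $v$, and
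gives a $D$-link from $u$ to $v$ for all but at most $\alpha n$ vertices
$u$. This establishes (F3) and Proposition~\ref{prop: frame}.

\subsection{Many realizations of $S_m$}

The main step towards Proposition~\ref{prop: containers} is to show that
a large subset of $E$ realizes $S_m$ in many, well distributed ways.

\begin{lemma}\label{lemma: spread}
Let $(B,E)$ be a frame, let $D\subseteq E$ with $|D|>\xi n^2$ and let
$s=m(2t+3)$. There is a random $s$-element subset $T$ of $D$ such that
$B\cup T$ always realizes $S_m$ and, for every $j$-element set
$J\subseteq D$,
$$\Pr(J\subseteq T)=\begin{cases}\O(n^{-2})&\text{if }j=1,\\
\O(n^{-j-1-\eta})&\text{if }2\le j\le s.\end{cases}$$
\end{lemma}

\subsubsection{Random blocks}

We define three kinds of random \textit{blocks}. A \textit{segment} is a
uniformly chosen path of $\calP$. By (F2), at least $\theta n/2$
vertices are each the source of at least $\theta\Lambda/2$ paths of
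$\calP$. A \textit{fork} is obtained by choosing one of these vertices
uniformly, and then two paths of $\calP$ from it, uniformly and
independently. A \textit{merge} is defined symmetrically, with two paths
having a common target.

The \textit{ends} of a block are its sources and its targets. A segment
has two ends, and a fork or a merge has three. By (F2), in any block, a
given end takes a given value with probability at most $K/n$, and two
given ends take given values with probability at most $K/(n\Lambda)$.

The \textit{label} of a block is the word, or the ordered pair of words,
labeling its paths. A label is \textit{heavy} if its probability is at
least $k^{-\ell}/(8t+8)$ in the case of a segment, and at least
$k^{-2\ell}/(8t+8)$ in the other cases. A block has a heavy label with
probability at least $1-1/(8t+8)$.

To draw \textit{$m$ copies} of a block, we draw its label and then,
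conditionally on this label, $m$ independent blocks.

\begin{fact}\label{fact: block}
Draw $m$ copies of a block, and prescribe the values of some ends, lying
in exactly $h\ge1$ of the copies. The probability that the label is
heavy and that these ends take these values is
\begin{itemize}
\item[(a)] $\O(n^{-h+\gamma})$ in all cases;
\item[(b)] $\O(n^{-h-\eta})$ if the block is a segment and both ends are
prescribed in each of the $h$ copies;
\item[(c)] $\O(n^{-1})$ if $h=1$, and $\O(n^{-1-\eta})$ if in addition
at least two ends are prescribed.
\end{itemize}
\end{fact}

\begin{proof}
Let $F_1,\ldots,F_h$ be the conditions imposed on the $h$ copies, viewed
as events for a single block. With $w$ ranging over the heavy labels,
the probability is
$$\sum_w\Pr(w)^{1-h}\prod_i\Pr(F_i\text{ and }w)\le
\Big(\max_w\Pr(w)^{1-h}\Big)\prod_i\Pr(F_i).$$
This gives (a) since $k^{2\ell m}\le n^\gamma$, and (c) since
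$1/\Lambda=\O(n^{-\eta})$. In case (b), the bound is
$\O(n^{-h}(k^{h-1}/\lambda^h)^\ell)$. As $h\le m$, we have
$k^{h-1}/\lambda^h\le(k^{1-1/m}/\lambda)^h\le k^{1-1/m}/\lambda$, and
(b) follows.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lemma: spread}}

Arrange one merge, one fork and $2t$ segments in the shape of a theta
graph. The target of the merge is followed by the source of the fork.
For $i=1,2$, the $i$-th target of the fork is followed by a
\textit{chain} of $t$ segments, and then by the $i$-th source of the
merge. There are $2t+3$ \textit{joints}, each pairing a target of a
block with a source of the next one.

Fix one $D$-link from $u$ to $v$ whenever there is one, and draw the
$2t+2$ blocks independently. By (F3), the probability that some joint
has no link is at most $(2t+3)\,3\alpha K^2=\frac14$. The probability
that some label is not heavy is also at most $\frac14$. Links have
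bounded length, hence boundedly many possible labels. We can therefore
assign a word to each joint so that, with probability at least a
constant $\beta>0$, all block labels are heavy and each joint has a link
labeled by the assigned word. We call such a tuple of blocks
\textit{good}.

Now draw $m$ copies of each block, independently for distinct blocks.
There are $m^{2t+2}$ tuples consisting of one copy of each block. They
are all good with probability at least $\beta^{m^{2t+2}}$. This is the
convexity argument of Erd\H os \cite{Erd}: given the labels, apply
Jensen's inequality for $x\mapsto x^m$ once for each block, and then
apply Jensen's inequality to the average over the labels.

By (F1), there are $\O(n)$ pairs of vertices at distance at most $2r$ in
$B$. By Fact~\ref{fact: block}, the probability that the labels are
heavy and that two of the ends of the copies form such a pair is $o(1)$.
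So the following event has probability bounded away from $0$: all the
tuples are good, and all the ends are at pairwise distance greater than
$2r$. We condition on it.

Let $\pi_1,\pi_2$ generate $S_m$. At each joint, select the links from
the $h$-th copy of the first block to the $h$-th copy of the second one,
for $h\in[m]$. We make an exception at the last joint of the $i$-th
chain, where we link copy $h$ to copy $\pi_i(h)$. Let $T$ be the set of
the edges of $D$ on the $s$ selected links. These edges are distinct, by
the condition on distances. The sources $x_1,\ldots,x_m$ of the copies
of the fork are distinct as well. Going from $x_h$ through the $i$-th
chain and the merge, we arrive at $x_{\pi_i(h)}$ along a path whose
label does not depend on $h$. Thus $B\cup T$ realizes $S_m$.

It remains to bound $\Pr(J\subseteq T)$. There are boundedly many ways
of assigning the $j$ edges of $J$ to selected links. By (F1), an edge
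determines both extremities of its link up to boundedly many choices. So
it suffices to bound, before conditioning, the probability $P$ that the
labels are heavy and that the $2j$ ends joined by $j$ given links take
prescribed values.

Let $\Sigma$ be the undirected graph whose edges are these $j$ links and
whose vertices are the $v$ copies that they touch. Let $f$ be the number
of copies of segments that have degree $1$ in $\Sigma$. All degrees are
at most $2$, except that the $2m$ copies of the fork and the merge may
have degree $3$. Hence
\begin{equation}\label{eq: degrees}
2j\le2v-f+2m.
\end{equation}
Distinct blocks are independent, and Fact~\ref{fact: block}(b) applies
to all the touched blocks except at most $f+2$ of them. For these we use
Fact~\ref{fact: block}(a).

If at least $t$ of the $2t$ segments are touched, we find
$P=\O(n^{-\kappa})$ with
$$\kappa=v-\gamma(f+2)+\eta(t-f)\ge
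j-m-2\gamma+\eta t+f\Big(\frac12-\gamma-\eta\Big)\ge j+2.$$

Otherwise, each chain has an untouched segment, so the touched blocks
and their joints form a forest. The selected links at each joint form a
matching, so a non-backtracking walk in $\Sigma$ projects to a
non-backtracking walk in this forest. Each connected piece of $\Sigma$
is therefore a tree, containing at most one copy of each block. Let $p$
be the number of these trees. Then $v=j+p$, and $f\le2p+2m$ by
(\ref{eq: degrees}). If $p\ge2$, then $P=\O(n^{-\kappa})$ with
$$\kappa=j+p-\gamma(2p+2m+2)\ge j+\frac32.$$
If $p=1$, then Fact~\ref{fact: block}(c) applies to each of the $j+1$
touched blocks, and $P=\O(n^{-j-1})$. When $j\ge2$, some vertex of
$\Sigma$ has degree at least $2$, which gives the additional factor
$n^{-\eta}$. Lemma~\ref{lemma: spread} is proved.

\subsection{Proof of Proposition~\ref{prop: containers}}

For a hypergraph $\calH$, let $|\calH|$ be the number of its hyperedges,
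and let $\Delta_j(\calH)$ be the largest number of hyperedges containing
a given set of $j$ points. A set is \textit{independent} if it contains
no hyperedge. We use the container lemma in the following form, which is
proved in \cite{MSS} and stated in \cite[Section 3]{ICM}.

\begin{theorem}\label{thm: HCL}
Let $\calH$ be a non-empty $s$-uniform hypergraph on a set $D$, and let
$b,q$ be positive integers such that
$\Delta_j(\calH)\le(b/|D|)^{j-1}|\calH|/q$ for all $j\in[s]$. There is a
family of subsets of $D$, indexed by subsets of $D$ with at most
$(s-1)b$ elements, such that each member has size at most
$|D|-2^{-s(s+1)}q$ and each independent set is contained in a member.
\end{theorem}

Let $D\subseteq E$ with $|D|>\xi n^2$, and let $T$ be given by
Lemma~\ref{lemma: spread}. The values of $T$ with probability less than
$n^{-2s}/2$ have total probability at most $\frac12$. The other values
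fall into $\O(\ln n)$ classes, within which the probabilities differ by
a factor at most $2$. Let $\calH$ be the most probable class. Then
$$\frac{\Delta_1(\calH)}{|\calH|}=\O(n^{-2}\ln n)\quad\text{and}\quad
\frac{\Delta_j(\calH)}{|\calH|}=\O(n^{-j-1-\eta}\ln n)\quad(j\ge2).$$
Since $|D|\le n^2$, Theorem~\ref{thm: HCL} applies with
$b=\lceil n^{1-\eta/s}\rceil$ and $q=\lfloor n^2/\ln^2n\rfloor$. If
$I\subseteq D$ and $B\cup I$ is $S_m$-free, then $I$ is independent in
$\calH$. So each such $I$ lies in one of $\exp(\O(n^{1-\eta/s}\ln n))$
sets of size at most $|D|-2^{-s(s+1)}q$.

Start with $D=E$ and repeat this step on every set of size greater than
$\xi n^2$. The process stops after $\O(\ln^2n)$ rounds. It produces
$\exp(\O(n^{1-\eta/s}\ln^3n))=e^{o(n)}$ sets, as required.

\section{The number of $\HH$-languages}\label{sec: count}

Let $L_\HH(k,n)$ be the number of $\HH$-languages of complexity at most
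$n$ over $k$ letters. In this section, the constants in the $\O$
notation depend only on $m$, while $n$ is large in terms of $k$ and $m$.

\begin{theorem}\label{thm: count}
Let $\HH$ be a proper variety of finite groups and let $m$ be the least
integer such that $S_m\notin\HH$. For every $k\ge2$ and all large $n$,
$$L_\HH(k,n)=n!^{k-1}\,2^{\left(k^{1-1/m}+\O(k^{1-2/m}+\ln k)\right)n}.$$
In particular, the number of star-free languages of complexity at most
$n$ is $n!^{k-1}\,2^{(\sqrt k+\O(\ln k))n}$.
\end{theorem}

\subsection{An upper bound\dots}

In view of Theorem~\ref{thm: tame}, we need to count tame structures.

\begin{proposition}\label{prop: count tame}
Let $0<\lambda<\mu\le k/8$. For large $n$, a random structure of size
$n$ is $(\lambda,n/k^3)$-tame with probability at most
$$\exp\Big(n\Big(-k+\mu\ln2+\frac{8\mu^2}k+\O(\ln k)\Big)\Big).$$
\end{proposition}

Take $\lambda=k^{1-1/m}+1$ and $\mu=\lambda+1$. Since $n^n\le e^nn!$,
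Proposition~\ref{prop: count tame} and Theorem~\ref{thm: tame} (with
$C=k$) show that the number of $S_m$-free structures of size $n$ is at
most
$$n!^k\,2^{\left(k^{1-1/m}+\O(k^{1-2/m}+\ln k)\right)n}.$$
For the finitely many $k$ such that $\mu>k/8$, this bound holds
trivially. A structure underlies $n2^n$ automata, and a minimal
automaton has $n!$ distinct numberings. By Fact~\ref{fact: free},
summing over the complexities up to $n$ gives the upper bound in
Theorem~\ref{thm: count}.

The constant $\ln2$ comes from the following inequality.

\begin{lemma}\label{lemma: ln2}
If $0<\rho\le\frac18$, $\sigma=\ln2+8\rho$ and $0<z\le1$, then
$e^{-\sigma z}+e^{-\sigma/z}\le1-2\rho z$.
\end{lemma}

\begin{proof}
The derivative of $\ln u\,\ln(1-u)$ has the sign of
$(1-u)\ln(1-u)-u\ln u$. The latter function is concave on $[0,\frac12]$
and vanishes at both endpoints, so it is non-negative there. By
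symmetry, $\ln u\,\ln(1-u)\le(\ln2)^2$ for $0<u<1$. For $u=2^{-z}$, this
means that $2^{-z}+2^{-1/z}\le1$. Finally, $e^{-\sigma/z}\le2^{-1/z}$
and $e^{-\sigma z}\le2^{-z}(1-4\rho z)\le2^{-z}-2\rho z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: count tame}]
Consider a tame structure and let $V_0$ be the set of deleted vertices.
Pack the remaining components of size at most $n/k^3$ into at most
$k^3+1$ bins of size at most $2n/k^3$. Call a pair $(x,y)$, and any edge
from $x$ to $y$, \textit{exempt} if $x$ or $y$ is in $V_0$, or if $x$
and $y$ are in the same bin. There are at most $4n^2/k^3$ exempt pairs.
The non-exempt edges form a graph of spectral radius at most $\lambda$.
Let $g$ be given by Fact~\ref{fact: potential} for this graph.

Sort the vertices by increasing value of $g$, and cut the list into
$M=k^2$ consecutive \textit{levels} whose sizes differ by at most $1$.
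Let $i(x)$ be the level of $x$, let $g_i$ be the maximum of $g$ on level
$i$ and let $g_0=0$. For every $x$ we have
\begin{equation}\label{eq: constraint}
\sum_{(x,a,y)\text{ not exempt}}\frac{g_{i(y)-1}}{g_{i(x)}}\le\mu.
\end{equation}
There are $k^{\O(n)}$ choices for $V_0$, the bins and the levels. Once
they are fixed, condition (\ref{eq: constraint}) depends on $(g_i)$ only
through the truth values of linear inequalities whose number is
independent of $n$. So we may fix all these data, and bound the
probability that a random structure satisfies (\ref{eq: constraint}).

Let $\rho=\mu/k$ and $\sigma=\ln2+8\rho$. Writing $i=i(x)$ and
$j=i(y)-1$, put
$$w(x,y)=\frac Mi\ \text{ if $(x,y)$ is exempt},\qquad
w(x,y)=\frac{M\,e^{-\sigma g_j/g_i}}{\max(i,j)}\ \text{ otherwise.}$$
Let $W$ be the product of the $w(x,y)$ over the edges $(x,a,y)$ of the
structure. Let also $\beta_i=\sum_{i<j\le M}g_i/(jg_j)$ and
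$\beta=\frac1M\sum_{i=1}^M\beta_i$.

We first bound the average of $w$ on $[n]^2$. The exempt pairs
contribute $\O(1/k)$, and so do the pairs with $j=0$ or $j=i$. For the
others, we group $(i,j)$ with $(j,i)$ and apply Lemma~\ref{lemma: ln2}.
Their contribution is at most
$$\frac1M\sum_{1\le i<j\le M}\frac{1-2\rho g_i/g_j}j+o(1)\le
1-2\rho\beta+o(1).$$
By the inequality of arithmetic and geometric means,
$$\mathbb E(W)=\prod_x\Big(\frac1n\sum_yw(x,y)\Big)^k\le
\exp\big(n(-2\mu\beta+\O(1))\big).$$

On the other hand, if $j>i$, then
$\ln(j/i)\le2\sum_{i<h\le j}1/h\le2\beta_i\,g_j/g_i$. So every
non-exempt pair satisfies
$\ln w(x,y)\ge\ln(M/i)-(\sigma+2\beta_i)g_j/g_i$. The average of
$\ln(M/i)$ over $i\in[M]$ is $1-\O(1/k)$, by Stirling's formula. Hence
(\ref{eq: constraint}) implies
$$\ln W\ge\sum_x\Big(k\ln\frac M{i(x)}-\mu\sigma-2\mu\beta_{i(x)}\Big)\ge
n\big(k-\mu\sigma-2\mu\beta-\O(1)\big).$$
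By Markov's inequality, (\ref{eq: constraint}) holds with probability at
most $\exp(n(-k+\mu\sigma+\O(1)))$.
\end{proof}

\subsection{\dots\ and a matching construction}

Fix $0<\rho\le\frac18$ such that $\vartheta=k\rho^m+m\rho<1$. When $k$
is large in terms of $m$, we take $\rho=k^{-1/m}(1-mk^{-1/m})$. For the
other values of $k$, we take a small constant depending on $m$. In all
cases,
\begin{equation}\label{eq: rho}
k\rho=k^{1-1/m}+\O(k^{1-2/m}),\quad k\rho^2=\O(k^{1-2/m}),\quad
\ln(1/\rho)=\O(\ln k).
\end{equation}
An $m$-tuple of distinct vertices is \textit{looped} if some non-empty
word labels a closed path at each of them.

\begin{lemma}\label{lemma: loops}
Consider a random graph on $\nu$ vertices, over at most $k$ letters.
Independently for each source and label, an edge is present with
probability $\rho$, and its target is uniform. The expected number of
looped $m$-tuples is bounded independently of $\nu$.
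\end{lemma}

\begin{proof}
Fix distinct vertices $x_1,\ldots,x_m$ and mark them. Given a word, let
$m$ walks read it simultaneously from these vertices. Reveal the edges
one by one as they are needed, and mark their targets. A
\textit{collision} is a newly revealed edge whose target is already
marked. If the word shows that the tuple is looped, the walks occupy
distinct vertices after each letter. There are also at least $m$
collisions, since each $x_i$ is entered.

Consider a step that begins with the walks at distinct vertices, after
$h<m$ collisions. The number of revealed edges is then the number of
marked vertices, minus $m$, plus $h$. Each marked vertex that is not
currently occupied is the source of a revealed edge. So at most $h$
revealed edges start at occupied vertices. Thus, for all but at most $h$
letters, the step needs $m$ new edges. For the remaining letters it
needs at least one new edge, because a walk that has caused no collision
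stands at a vertex that has just been marked. The expected number of
letters that all the walks can read is therefore at most $\vartheta$.

Suppose that the $m$-th collision occurs at step $\tau$. There are at
most $(m\tau)^m$ choices for the steps and walks of the first $m$
collisions. Each edge found to be present up to then is a collision with
conditional probability at most $m(\tau+1)/\nu$. Summing over words, one
letter at a time, we see that the tuple is looped with probability at
most
$$\nu^{-m}\sum_{\tau\ge1}\vartheta^\tau\big(m^2\tau(\tau+1)\big)^m.$$
The series converges, and there are at most $\nu^m$ tuples.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm: count}]
Let $p=2\rho$, $h=\lceil pn/(k-1)\rceil$ and $N=n-h$. Define
$N=N_J>\cdots>N_0$ by $N_{j-1}=N_j-n_j$, where $n_j=\lceil pN_j\rceil$,
stopping at the first value $N_0\le\sqrt n$. The \textit{layers} are
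$Q_0=[N_0]$ and $Q_j=[N_j]\setminus[N_{j-1}]$. Fix two letters $a$ and
$b$, and call the other letters \textit{ordinary}. We consider the
automata of size $n$ such that:
\begin{itemize}
\item every letter sends $i\in Q_0$ to $\max(i-1,1)$, and $2$ is the
only final state;
\item $a$ sends $Q_1$ to the state $N_0$, and maps $Q_j$ onto $Q_{j-1}$
for $j\ge2$;
\item $b$ maps $Q_j$ injectively into $[N_{j-1}]$ for $j\ge1$;
\item for $j\ge1$, the ordinary letters map $Q_j$ into $[N_j]$, and the
graph induced on $Q_j$ has no looped $m$-tuple;
\item the initial state is $N+1$, the letter $a$ labels each edge of the
path $N+1,\ldots,n,1$, and the set of targets of the $(k-1)h$ other
edges from $N+1,\ldots,n$ is $Q_J$.
\end{itemize}

Such an automaton accepts an $\HH$-language. Indeed, a non-trivial
subgroup of its transition monoid acts faithfully on the image of its
identity element. This element is induced by a non-empty word, which
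labels a closed path at each point of the image. Each orbit lies in a
component, so it is a single state or lies in a layer $Q_j$ with
$j\ge1$. It therefore has fewer than $m$ points. The subgroup thus
embeds in a power of $S_{m-1}$, and belongs to $\HH$.

The states in $[N]$ are accessible and pairwise inequivalent. Powers of
$a$ distinguish the states of $Q_0$, as well as states in distinct
layers. Two states in the same $Q_j$ are distinguished by induction on
$j$, using $b$. It follows that two of our automata accepting the same
language differ by a permutation of $[N]$. So each language is obtained
at most $N!$ times.

We now count the choices for the ordinary edges from $Q_j$, $j\ge1$.
Draw their targets independently: uniformly in $Q_j$ with probability
$\rho$, and uniformly in $[N_{j-1}]$ otherwise. Note that
$n_j\ge p\sqrt n$. By Lemma~\ref{lemma: loops} and the law of large
numbers, with probability $1-o(1)$ there are at most $\sqrt{n_j}$ looped
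tuples in $Q_j$, and $(\rho+o(1))(k-2)n_j$ targets lie in $Q_j$. Each
such outcome has probability $\exp(-(k-2)n_j(H_j+o(1)))$, where
$$H_j=\rho\ln\frac{n_j}\rho+(1-\rho)\ln\frac{N_{j-1}}{1-\rho}
=\ln N_j+\rho\ln2-\rho+\O(\rho^2).$$
Choose one vertex in each looped tuple and redirect its ordinary edges
to the state $1$. The result is admissible, and it comes from at most
$e^{o(n_j)}$ outcomes. Since
$\ln(N_j!/N_{j-1}!)=n_j(\ln N_j-\rho+\O(\rho^2))$, the number of
admissible choices is at least
$$\Big(\frac{N_j!}{N_{j-1}!}\Big)^{k-2}
\exp\big(n_j(k\rho\ln2-\O(k\rho^2+1))\big).$$

If $u\ge v$, there are at least $v!\,v^{u-v}\ge(v/e)^u$ surjections from
$u$ points onto $v$ points. So for $j\ge2$ there are at least
$(pN_j/4)^{n_j}$ choices for $a$ on $Q_j$. There are at least
$(N_j/3)^{n_j}$ choices for $b$. Together, they give at least
$(N_j!/N_{j-1}!)^2e^{-\O(n_j\ln k)}$ choices. As $N_1!=e^{o(n)}$, the
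edges from $[N]$ can be chosen in at least
$$N!^k\exp\big(N(k\rho\ln2-\O(k\rho^2+\ln k))\big)$$
ways. Finally, $(k-1)h\ge n_J\ge pn/2$, so the number of choices for the
remaining edges is at least
$(n_J/e)^{(k-1)h}\ge(n!/N!)^{k-1}e^{-\O(n)}$.

Dividing by $N!$, and noting that $(n-N)k\rho=\O(n)$, we obtain
$$L_\HH(k,n)\ge n!^{k-1}\exp\big(n(k\rho\ln2-\O(k\rho^2+\ln k))\big).$$
The result now follows from (\ref{eq: rho}).
\end{proof}

\section{Exponential negligibility}\label{sec: negligible}

For a small alphabet, the error term in Theorem~\ref{thm: count} hides
the difference between $\HH$-languages and all regular languages.
Theorem~\ref{thm: tame} still separates them.

\begin{theorem}\label{thm: negligible}
Let $k\ge2$ and let $\HH$ be a proper variety of finite groups. The
proportion of $\HH$-languages among the regular languages of complexity
$n$ over $k$ letters is $\O(e^{-cn})$ for some $c>0$. This holds in
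particular for star-free languages.
\end{theorem}

A set of vertices is \textit{closed} if no edge leaves it. We deduce the
theorem from the following statement.

\begin{proposition}\label{prop: not tame}
Let $1<\lambda<k$. There exists $0<\epsilon<1$ such that the following
event is exponentially negligible: a random structure of size $n$ has a
closed set of at least $n/2$ vertices that induces a
$(\lambda,\epsilon n)$-tame graph.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: negligible}]
We use the transfer method of Carayol and Nicaud \cite{CN}. Let
$\omega\in(\frac34,1)$ be the positive root of $\omega=1-e^{-k\omega}$.
Their local limit theorem shows that, in a random structure of size $N$,
exactly $\lfloor\omega N\rfloor$ vertices are accessible from $1$ with
probability $\Theta(N^{-1/2})$. Conditionally on its size, the
accessible part is uniformly distributed among accessible structures, up
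to isomorphism.

Choose $k^{1-1/m}<\lambda<k$. By Proposition~\ref{prop: not tame} and
Theorem~\ref{thm: tame}, the event that the accessible part has at least
$N/2$ vertices and is $S_m$-free is exponentially negligible. Every $n$
is of the form $\lfloor\omega N\rfloor$. So the $S_m$-free automata form
an exponentially small fraction of the accessible automata of size $n$.
Among these accessible automata, the proportion of minimal ones has a
positive limit \cite{BDS}. We conclude with Fact~\ref{fact: free}.
\end{proof}

\begin{remark}\label{rk: open}
For a fixed $k$, Theorems~\ref{thm: count} and~\ref{thm: negligible}
bound the upper and lower limits of $(L_\HH(k,n)/n!^{k-1})^{1/n}$. We do
not prove that these limits are equal, and their values remain unknown
even for star-free languages over two letters.
\end{remark}

\subsection{Proof of Proposition~\ref{prop: not tame}}

Small sets in a random structure span few edges, and we show that
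tameness would produce a small set that spans too many.

\begin{fact}\label{fact: sparse}
Let $\zeta,\alpha>0$ satisfy $e2^k\alpha^\zeta<1$. Outside an
exponentially negligible event, each set $U$ of at most $\alpha n$
vertices of a random structure spans at most $|U|+\zeta\alpha n$ edges.
\end{fact}

\begin{proof}
For each size $u\le\alpha n$, the probability of a violation is at most
$\binom nu2^{ku}(u/n)^{u+\zeta\alpha n}\le(e2^k\alpha^\zeta)^{\alpha n}$.
\end{proof}

Fix $\lambda<\mu<k$ and an integer $j$ such that $\mu(\mu/k)^j<1$. Let
$\kappa=1+k(j+1)$. Choose $0<\sigma<\frac12$ so that
Fact~\ref{fact: sparse} applies to
$(\zeta,\alpha)=(1/(4\kappa),\kappa\sigma)$. Then choose
$0<\epsilon\le\sigma/20$ so that it applies to
$(\zeta,\alpha)=(\sigma/20,2\epsilon)$. Consider a structure that
satisfies both conclusions. Suppose that a closed set $W$ with
$|W|\ge n/2$ induces a $(\lambda,\epsilon n)$-tame graph, and let $V_0$
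be the set of deleted vertices.

Call a component of $W\setminus V_0$ \textit{small} if it has at most
$\epsilon n$ vertices and at least one edge. Let $V_1$ consist of $V_0$
and of the vertices of small components that are the source of at least
two edges within their component. The small components can be packed
into at most $2/\epsilon$ bins of size at most $2\epsilon n$. Every
vertex of a bin is the source of an edge within that bin, so each bin
contains at most $\sigma\epsilon n/10$ vertices of $V_1$. Hence
$|V_1|\le\epsilon n+\sigma n/5\le\sigma n/4$.

Remove the edges with source in $V_1$ from the graph induced on $W$. The
resulting graph has spectral radius at most $\lambda$. Let $g$ be given
by Fact~\ref{fact: potential}. Each $x\in W\setminus V_1$ has kept its
$k$ edges, since $W$ is closed. All their targets $y$ satisfy
$g(y)\le\mu g(x)$, and we can select one of these edges with
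$g(y)\le(\mu/k)g(x)$.

Let $S$ consist of $\lfloor\sigma n\rfloor$ vertices of $W$ with the
smallest values of $g$. From each $x\in S\setminus V_1$, follow each of
its $k$ edges, and then follow selected edges until a vertex of
$S\cup V_1$ is reached. At most $j$ selected edges are needed, since
after $j$ of them the value of $g$ is less than $g(x)$. Let $U$ consist
of $S$ and of the vertices on all these paths, so that
$|U|\le\kappa\sigma n$. Each vertex of $U\setminus V_1$ is the source of
an edge within $U$, and each vertex of $S\setminus V_1$ is the source of
at least two. So for large $n$, the number of edges spanned by $U$ is at
least
$$|U|+|S|-2|V_1|\ge|U|+\frac{\sigma n}2-1>|U|+\frac{\sigma n}4.$$
This contradicts our first application of Fact~\ref{fact: sparse}, and
completes the proof.

{\small
\begin{thebibliography}{99}

\bibitem{BMS} J. Balogh, R. Morris, W. Samotij. Independent sets in
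hypergraphs. \textit{J. Amer. Math. Soc.} 28 (2015).

\bibitem{ICM} J. Balogh, R. Morris, W. Samotij. The method of hypergraph
containers. In \textit{Proc. ICM 2018}. arXiv:1801.04584.

\bibitem{BDS} F. Bassino, J. David, A. Sportiello. Asymptotic
enumeration of minimal automata. In \textit{STACS 2012}, 88--99.

\bibitem{BN} F. Bassino, C. Nicaud. Enumeration and random generation of
accessible automata. \textit{Theoret. Comput. Sci.} 381 (2007), 86--104.

\bibitem{CN} A. Carayol, C. Nicaud. Distribution of the number of
accessible states in a random deterministic automaton. In
\textit{STACS 2012}, 194--205.

\bibitem{Dom} M. Domaratzki. Enumeration of formal languages.
\textit{Bull. EATCS} 89 (2006).

\bibitem{DKS} M. Domaratzki, D. Kisman, J. Shallit. On the number of
distinct languages accepted by finite automata with $n$ states.
\textit{J. Autom. Lang. Comb.} 7 (2002), 469--486.

\bibitem{Eil} S. Eilenberg. \textit{Automata, Languages, and Machines},
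vol.~B. Academic Press, 1976.

\bibitem{EFW} A. Elvey Price, W. Fang, M. Wallner. Asymptotics of
minimal deterministic finite automata recognizing a finite binary
language. In \textit{AofA 2020}.

\bibitem{Erd} P. Erd\H os. On extremal problems of graphs and
generalized graphs. \textit{Israel J. Math.} 2 (1964).

\bibitem{GW} M. Ghosh Dastidar, M. Wallner. Asymptotics of relaxed
$k$-ary trees. arXiv:2404.08415, 2024.

\bibitem{KVV} R. Kannan, S. Vempala, A. Vetta. On clusterings: good, bad
and spectral. \textit{J. ACM} 51 (2004).

\bibitem{Kor} A. D. Korshunov. Enumeration of finite automata (in
Russian). \textit{Problemy Kibernet.} 34 (1978).

\bibitem{Lis} V. A. Liskovets. Exact enumeration of acyclic
deterministic automata. \textit{Discrete Appl. Math.} 154 (2006).

\bibitem{MP} R. McNaughton, S. Papert. \textit{Counter-Free Automata}.
MIT Press, 1971.

\bibitem{MSS} R. Morris, W. Samotij, D. Saxton. An asymmetric container
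lemma and the structure of graphs with no induced $4$-cycle.
\textit{J. Eur. Math. Soc.} 26 (2024).

\bibitem{Nic} C. Nicaud. Random deterministic automata. In
\textit{MFCS 2014}.

\bibitem{ST} D. Saxton, A. Thomason. Hypergraph containers.
\textit{Invent. Math.} 201 (2015).

\bibitem{Sch} M.-P. Sch\"utzenberger. On finite monoids having only
trivial subgroups. \textit{Inform. and Control} 8 (1965).

\bibitem{STT} H. Straubing, D. Th\'erien, W. Thomas. Regular languages
defined with generalized quantifiers. \textit{Inform. and Comput.} 118
(1995).

\end{thebibliography}
}

\end{document}
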